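\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\dem}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}

\noindent\fbox{\parbox{0.97\textwidth}{\centering\Large\bf
\vskip7pt Quantitative transversality along a submanifold:\\[5pt]
a proof by the local lemma\vskip7pt}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Statement of the theorem}

Donaldson \cite{Do96} and Auroux \cite{Au97} showed that an approximately holomorphic section of a very positive bundle becomes uniformly transverse to zero after a small perturbation. Mohsen \cite{Mo13} proved that the same can be achieved for the restriction of the section to any compact real submanifold. We give a short proof of this relative theorem, in which the perturbation is drawn at random in a single step.

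We begin with the vocabulary of \cite{Mo13}. The \emph{modulus of surjectivity} of a real linear map $T:V\to W$ between Euclidean spaces is
$$
\MS(T)=\min\{\|\lambda\circ T\| \;;\; \lambda\in W^*,\ \|\lambda\|=1\}.
$$
It is a $1$-Lipschitz function of $T$ for the operator norm. For $c>0$, the inequality $\MS(T)\geq c$ holds exactly when $T$ has a right inverse of norm at most $1/c$, and this inverse can be taken with values in $(\ker T)^\perp$. Hermitian spaces are regarded as real Euclidean spaces.

Let $(X,\omega,J,g)$ be an almost K\"ahler manifold, so that $g(v,w)=\omega(v,Jw)$. It need not be compact. Let $L$ be a \emph{prequantization}, that is, a Hermitian line bundle with a unitary connection of curvature $-2\pi i\omega$. Write $rL^k$ for the sum of $r$ copies of $L^{\otimes k}$, and $\dbar$ for the antilinear part of its connection $\nabla$. Higher derivatives involve the Levi-Civita connection. Tensors carry the operator norm; another choice would only change constants. A section $s$ of $rL^k$ is \emph{$(K,m)$-controlled} if
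$$
\|\nabla^j s\|\leq K k^{j/2}\qquad (0\leq j\leq m),
$$
and \emph{$(K,m)$-approximately holomorphic} if
$$
\|\nabla^j\dbar s\|\leq K k^{j/2}\qquad (0\leq j\leq m).
$$
At a point $y$ of a submanifold $Y$, its \emph{modulus of transversality along $Y$}, with weights $(1,k^{-1/2})$, is
$$
\MT_Y(s,y)=\max\left\{\|s(y)\|,\; k^{-1/2}\MS\big(\nabla s(y)|_{T_yY}\big)\right\}.
$$

\head{Relative Donaldson--Auroux theorem.}
{\it Let $X$ be an almost K\"ahler manifold with a prequantization $L$, and let $Y\subset X$ be a compact submanifold. Fix real numbers $\varepsilon,K>0$ and integers $m_{max}\geq 0$, $r\geq 1$. Then some $\eta>0$ has the following property. For every $k\geq 1$ and every $(K,2)$-controlled section $s$ of $rL^k$, there is an $(\varepsilon,m_{max})$-controlled and $(\varepsilon,m_{max})$-approximately holomorphic section $t$ of $rL^k$ such that
$$
\MT_Y(s+t,y)>\eta\qquad\mbox{for all } y\in Y.
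$$}

This contains the main theorem of \cite{Mo13}, which also assumes that $k$ is large and that $s$ is $(K,1)$-approximately holomorphic. Neither assumption is needed here.

\medskip

The earlier proofs perturb the section in successive stages, one for each colour in a colouring of a net of points. Each perturbation must be smaller than the transversality already gained. To make this iteration close, one proves that a local perturbation of size $\varepsilon$ yields transversality $\varepsilon/P(\log\frac1\varepsilon)$, with $P$ a polynomial. That estimate is the hard part. In \cite{Mo13}, which follows \cite{Do96} and \cite{Do99}, it rests on the $\dbar$-lemma, polynomial approximation, Vitushkin variations and a quantitative Bertini theorem. For $Y=X$, Auroux \cite{Au02} removed the real algebraic geometry by allowing affine perturbations. His argument keeps the holomorphic and polynomial approximations, a degree bound, the volume of tubes around complex hypersurfaces, and the iteration. The recent treatment of Riemann surfaces in \cite{HeXi26} also uses polynomial approximation, a tube estimate and the iteration.

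Our proof needs neither this estimate nor the iteration. We add concentrated sections with independent random coefficients, all of the same size, and make two observations.

-- A dimension count shows that $\eta$-transversality fails on a given small ball with probability $O(\eta)$.

-- Up to an error $\eta$, the section on that ball depends on only $O\big((\log\frac1\eta)^{\dim Y}\big)$ of the coefficients.

\noindent The product of these two quantities tends to $0$ with $\eta$. The Lov\'asz local lemma then gives a choice of coefficients that works on all the balls at once.

Several ingredients are borrowed. The concentrated sections, and their summation over a net, are Donaldson's \cite{Do96}. Multiplying them by affine functions, so that the bad jets can simply be avoided, is the idea of Auroux \cite[\S\S3--4]{Au02}, which is the closest earlier work. The local lemma is due to Erd\H{o}s and Lov\'asz \cite{ErLo75}. It has already been used to put simplicial maps and triangulations in quantitative general position, for instance in \cite{Po24} and \cite{FrLo24}. What we contribute is its use in place of Donaldson's iteration, which makes a crude local estimate sufficient. Everything we use, including the local lemma, is proved below.

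\head{Plan of the article.}
Section \ref{sappl} recalls what the theorem gives, and the remaining sections prove it. Section \ref{sgeom} rescales the metric and records two elementary estimates on $Y$. Section \ref{sconc} constructs the concentrated sections. Section \ref{srand} bounds the probability of a local failure and applies the local lemma.

\section{Application to symplectic and contact submanifolds}\label{sappl}

\head{Corollary (Donaldson, Auroux).}
{\it If $X$ is compact and $k$ is large, then $rL^k$ has a transverse section whose zero set is a symplectic submanifold.}

\dem
Apply the theorem with $Y=X$, $s=0$ and $\varepsilon=1$. At a zero of $t$ we have $\MS(\nabla t)>\eta k^{1/2}$ and $\|\dbar t\|\leq 1$. A unit vector $v\in\ker\nabla t$ satisfies $\nabla t(Jv)=-2i\,\dbar t(v)$, so $Jv$ lies within $2\eta^{-1}k^{-1/2}$ of $\ker\nabla t$. For large $k$, the orthogonal projection $w$ of $Jv$ on this kernel is therefore nonzero, and $\omega(v,w)=\|w\|^2>0$.
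\cqfd

In \cite[\S\S2--3]{Mo13}, the contact submanifolds of Ibort, Mart\'{\i}nez-Torres and Presas \cite{IbMaPr00} and the uniqueness theorem of \cite{Au97} are deduced from the case where $Y$ is a real hypersurface. These deductions use only the statement of the theorem, so they apply unchanged.

\section{Geometry of the submanifold at small scale}\label{sgeom}

\subsection{Conventions}\label{conv}

Put $E=rL^k$, $d=\dim Y$ and $m=\max\{m_{max},2\}$. A \emph{constant} is a positive number that depends only on $X$, $L$, $Y$, $r$, $m_{max}$, $K$ and $\varepsilon$. In particular it does not depend on $k$, on $s$, on $\eta$ or on any chosen point. The letter $C$ denotes a constant whose value may change at each occurrence.

From now on, norms, distances and closed balls $B(x,R)$ refer to the metric $g_k=kg$. This leaves the Levi-Civita connection unchanged and absorbs the weight $k^{-1/2}$ in $\MT_Y$. For a section $u$ of $E$, set
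$$
\|u\|_{C^2}=\sup_X\max_{0\leq j\leq 2}\|\nabla^ju\|,\qquad
N_x(u)=\max_{0\leq j\leq m}\max\left\{\|\nabla^ju(x)\|,\;k^{1/2}\|\nabla^j\dbar u(x)\|\right\}.
$$
The hypothesis on $s$ now reads $\|s\|_{C^2}\leq K$. Both estimates required of $t$ hold if $N_x(t)\leq\varepsilon$ for all $x\in X$. Since $\MS$ is $1$-Lipschitz,
\begin{equation}\label{open}
\MT_Y(u+v,y)\geq \MT_Y(u,y)-N_y(v).
\end{equation}

By compactness of $Y$, there are constants $C$ and $\delta\leq1$ with the following three properties for the metric $g$. They remain true for $g_k$ with the same constants, because $k\geq 1$.

(a) For $y\in Y$, the $d$-dimensional volume of $Y\cap B(y,R)$ is at most $CR^d$ for all $R>0$, and at least $R^d/C$ for $R\leq 1$.

(b) Two points of $Y$ at distance $\ell\leq\delta$ are joined by a smooth path in $Y$ of length at most $2\ell$.

(c) The second fundamental form $\mathrm{II}$ of $Y$ has norm at most $C$.

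\subsection{Size of a net}\label{net}

A set is \emph{$h$-separated} if any two distinct points of it are at distance at least $h$. An \emph{$h$-net} of a set $Z$ is a maximal $h$-separated subset. Every point of $Z$ is within $h$ of such a net.

\head{Lemma.}
{\it Let $0<h\leq1$. An $h$-separated subset of $Y$ has at most $C(1+R/h)^d$ points in any ball of $X$ of radius $R$. An $h$-net of the unit sphere of $\mathbb R^{2r}$ has at most $Ch^{1-2r}$ points.}

\dem
Let $y$ be one of the points to be counted. The balls of radius $h/3$ around these points are disjoint and lie in $B(y,2R+h)$. Intersect them with $Y$ and compare volumes by (a). The same argument applies to the sphere, which has dimension $2r-1$.
\cqfd

\subsection{Moving the base point}\label{move}

For $y\in Y$, let $S_y$ be the sphere of real linear forms of norm $1$ on $E_y$. Let $W_y$ be the orthogonal sum $E_y\oplus T_y^*Y$, which has real dimension $2r+d$. For $\lambda\in S_y$, define a real linear map from sections of $E$ to $W_y$ by
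$$
\Phi_{y,\lambda}(u)=\big(u(y),\;\lambda\circ\nabla u(y)|_{T_yY}\big).
$$
The definitions give at once
\begin{equation}\label{witness}
\min_{\lambda\in S_y}\|\Phi_{y,\lambda}(u)\|\leq 2\MT_Y(u,y),\qquad
\|\Phi_{y,\lambda}(u)-\Phi_{y,\mu}(u)\|\leq\|\lambda-\mu\|\,\|u\|_{C^2}.
\end{equation}

\head{Lemma.}
{\it Let $y,y'\in Y$ be at distance $\ell\leq\delta$, and let $\lambda\in S_y$. There exist $\lambda'\in S_{y'}$ and a linear isometry $I:W_{y'}\to W_y$ such that every section $u$ satisfies
$$
\|\Phi_{y,\lambda}(u)-I\,\Phi_{y',\lambda'}(u)\|\leq C\ell\,\|u\|_{C^2}.
$$}

\dem
Join $y$ to $y'$ by a path $\gamma$ as in (b), with unit speed. Define $\lambda'$ and $I$ by parallel transport along $\gamma$, using the connection of $E$ and the Levi-Civita connection of $Y$. Let $v$ be a unit vector field along $\gamma$, tangent to $Y$ and parallel for the latter connection. The covariant derivatives of $u$ and of $\nabla u(v)$ along $\gamma$ are
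$$
\nabla u(\dot\gamma)\qquad\mbox{and}\qquad \nabla^2u(\dot\gamma,v)+\nabla u\big(\mathrm{II}(\dot\gamma,v)\big).
$$
By (c), both have norm at most $C\|u\|_{C^2}$. Integrating along $\gamma$ gives the result.
\cqfd

\section{Construction of concentrated sections}\label{sconc}

\subsection{A concentrated section with prescribed jet}\label{peak}

For $z\in Y$, put $A_z=E_z\oplus\mathrm{Hom}_{\C}(T_zX,E_z)$. We make it a Euclidean space by giving the second summand the Hilbert--Schmidt norm of real linear maps. The following proposition is a form of Donaldson's construction.

\head{Proposition.}
{\it For each $z\in Y$ there is a linear map $\sigma_z$ from $A_z$ to the smooth sections of $E$ such that, for all $a=(a_0,a_1)\in A_z$:

{\rm (i)} the section $\sigma_z(a)$ has value $a_0$ and covariant derivative $a_1$ at $z$;

{\rm (ii)} $N_x(\sigma_z(a))\leq C\|a\|\,e^{-2\dist(x,z)}$ for all $x\in X$.}

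\dem
Choose $R_0>0$ smaller than the injectivity radius of $(X,g)$ at every point of $Y$. A unitary basis of $(T_zX,g)$ gives normal coordinates $w\in\C^n$ on the ball $|w|\leq R_0$. Trivialize $L$ on this ball by transporting a unit vector of $L_z$ along the rays, and write its connection as $\dd+\beta$. The point, the basis and the unit vector range over a compact set. Hence the coefficients of $g$, $g^{-1}$, $J$ and $\beta$ have uniformly bounded derivatives of each order.

At the origin, $J$ is the standard structure $J_0$ and $\omega=\frac i2\sum \dd w_j\wedge\dd\bar w_j$. In our trivialization $\beta_w=-2\pi i\int_0^1\omega_{\tau w}(\tau w,\cdot)\,\dd\tau$. Therefore
$$
J=J_0+O(|w|),\qquad \beta=\beta_0(w)+O(|w|^2),\qquad
\beta_0(w)=\frac\pi2\sum_j(w_j\,\dd\bar w_j-\bar w_j\,\dd w_j).
$$
Fix a smooth function $\chi(w)$, equal to $1$ near $0$ and supported in $|w|<R_0$. Put $\xi=k^{1/2}w$, so that $|\xi|$ is the $g_k$-distance to $z$. Identify $(T_zX,g_k)$ with $\C^n$ by means of $\xi$, and define
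$$
\sigma_z(a)=\chi(w)\,(a_0+a_1\xi)\,e^{-\pi|\xi|^2/2},
$$
extended by zero. Since $\beta$ vanishes at the origin, (i) holds.

To prove (ii), assume $\|a\|\leq1$. Call a function of $\xi$ \emph{moderate} if it and each of its partial derivatives are bounded by polynomials in $|\xi|$ that do not depend on $k$, $z$, $a$ or the frames. Moderate functions are stable under sums, products and differentiation. Suppose that $f(w)=O(|w|^p)$ for an integer $p\geq0$, and that $f$ has uniformly bounded derivatives of each order. Then $k^{p/2}f(k^{-1/2}\xi)$ is moderate. Indeed, its derivative of order $j$ is $k^{(p-j)/2}(D^jf)(k^{-1/2}\xi)$, which is $O(|\xi|^{p-j})$ for $j\leq p$ and $O(1)$ for $j>p$.

Apply this with $p=0,1,2$. In the coordinates $\xi$, the coefficients of $g_k$, of its inverse and of its Levi-Civita connection are moderate, and
$$
\chi=1+k^{-1/2}M,\qquad J=J_0+k^{-1/2}M,\qquad k\beta=\beta_0(\xi)+k^{-1/2}M,
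$$
where $M$ stands for various expressions with moderate coefficients. On $E$ we have $\nabla=\dd+k\beta$ and $\dbar u=\frac12(\nabla u+i\,\nabla u\circ J)$. If $\chi$, $J$, $k\beta$ were replaced by $1$, $J_0$, $\beta_0(\xi)$, then $\dbar\sigma_z(a)$ would vanish. This is because $a_0+a_1\xi$ is holomorphic and the $(0,1)$-part of $\dd(-\pi|\xi|^2/2)$ is opposite to that of $\beta_0(\xi)$.

It follows that $\sigma_z(a)$ and $k^{1/2}\dbar\sigma_z(a)$ are both of the form $Me^{-\pi|\xi|^2/2}$, and so are all their covariant derivatives. A polynomial in $|\xi|$ times $e^{-\pi|\xi|^2/2}$ is at most $Ce^{-2|\xi|}$, which proves (ii).
\cqfd

\subsection{Surjectivity near the centre}\label{surj}

The submanifold $Y$ has no relation to $J$, so complex linear jets need not restrict to arbitrary real jets on $Y$. However, any \emph{one} real component of the derivative can be prescribed, and this is all we need.

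\head{Proposition.}
{\it There is a constant $\rho\leq\delta$ such that, for all $z\in Y$, $y\in Y\cap B(z,\rho)$ and $\lambda\in S_y$, the map $\Phi_{y,\lambda}\circ\sigma_z:A_z\to W_y$ has modulus of surjectivity at least $1/4$.}

\dem
Suppose first that $y=z$, and write $\lambda=\mathrm{Re}\langle\cdot,f\rangle$ with $f\in E_z$ a unit vector. Given $(b,\alpha)\in W_z$, extend $\alpha$ to $T_zX$ by zero on the normal space, and put
$$
a_0=b,\qquad a_1(v)=\big(\alpha(v)-i\,\alpha(Jv)\big)f.
$$
Then $a_1$ is complex linear, $\lambda\circ a_1=\alpha$ and $\|a_1\|=\sqrt2\,\|\alpha\|$. By (\ref{peak})(i), this defines a right inverse of $\Phi_{z,\lambda}\circ\sigma_z$ of norm at most $2$. So the modulus of surjectivity is at least $1/2$.

In general, Lemma (\ref{move}) and the bound $\|\sigma_z(a)\|_{C^2}\leq C\|a\|$ show that $\Phi_{y,\lambda}\circ\sigma_z$ is within $C\rho$, in operator norm, of a map $I\circ\Phi_{z,\lambda'}\circ\sigma_z$ with $I$ an isometry. Choose $\rho\leq\delta$ with $C\rho\leq1/4$.
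\cqfd

\subsection{Sums of concentrated sections}\label{sums}

Fix this constant $\rho$ and, for each $k$, a $\rho$-net $F$ of $Y$. Given a family of coefficients $a_z\in A_z$, $z\in F$, and a subset $G\subset F$, write
$$
t_G=\sum_{z\in G}\sigma_z(a_z).
$$

\head{Proposition.}
{\it There is a constant $\theta$ such that, if $\|a_z\|\leq\theta$ for all $z\in F$, then
$$
N_x(t_G)\leq\varepsilon\, e^{-\dist(x,G)}\qquad\mbox{for all $G\subset F$ and $x\in X$.}
$$}

\dem
Group the points of $F$ according to the integer part $j$ of their distance to $x$. Proposition (\ref{peak}) and Lemma (\ref{net}) give
$$
N_x(t_G)\leq C\theta\, e^{-\dist(x,G)}\sum_{z\in F}e^{-\dist(x,z)}
\leq C\theta\, e^{-\dist(x,G)}\sum_{j\geq0}\Big(1+\frac{j+1}\rho\Big)^de^{-j}.
$$
The series converges to a constant, so it suffices to take $\theta$ small.
\cqfd

\section{The random transversalization process}\label{srand}

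The constants $\rho$ and $\theta$ are now fixed. Only $\eta$ remains to be chosen.

\subsection{Probability of failure near a point}\label{local}

\head{Proposition.}
{\it Let $z\in Y$, let $0<\eta\leq\rho$, and let $v$ be a section of $E$ with $\|v\|_{C^2}\leq K+\varepsilon$. Draw $a$ uniformly from the ball of radius $\theta$ in $A_z$. Then
$$
\Prob\Big(\min_{y\in Y\cap B(z,\rho)}\MT_Y\big(v+\sigma_z(a),y\big)\leq 2\eta\Big)\leq C\eta.
$$}

\dem
Put $u=v+\sigma_z(a)$, so that $\|u\|_{C^2}\leq C$ for every $a$ in the ball. Choose an $\eta$-net of $Y\cap B(z,\rho)$ and, for each of its points $y$, an $\eta$-net of $S_y$. By Lemma (\ref{net}), this gives a set $\Lambda$ of at most $C\eta^{-d}\eta^{1-2r}$ pairs $(y,\lambda)$. It does not depend on $a$.

Suppose that $\MT_Y(u,y_0)\leq2\eta$ for some $y_0\in Y\cap B(z,\rho)$. By the first inequality of (\ref{witness}), some $\lambda_0$ satisfies $\|\Phi_{y_0,\lambda_0}(u)\|\leq4\eta$. Move $y_0$ to a point of the net by Lemma (\ref{move}). Then move the linear form to a point of the net of the sphere, using the second inequality of (\ref{witness}). We obtain a pair $(y,\lambda)\in\Lambda$ such that
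\begin{equation}\label{small}
\|\Phi_{y,\lambda}(v)+Ta\|\leq C\eta,\qquad\mbox{where } T=\Phi_{y,\lambda}\circ\sigma_z.
\end{equation}

Now fix a pair $(y,\lambda)\in\Lambda$. By Proposition (\ref{surj}), $T$ restricts to an isomorphism from $(\ker T)^\perp$ onto $W_y$ whose inverse has norm at most $4$. So (\ref{small}) confines the component of $a$ in $(\ker T)^\perp$, a space of dimension $2r+d$, to a fixed ball of radius $C\eta$. The component in $\ker T$ has norm at most $\theta$. Comparing volumes, (\ref{small}) has probability at most $C\eta^{2r+d}$. Summing over $\Lambda$ gives the bound
$$
C\,\eta^{-d}\,\eta^{1-2r}\,\eta^{2r+d}=C\eta.
$$
\cqfd

\subsection{The local lemma}\label{lll}

We recall the lemma of \cite{ErLo75} with its standard proof.

\head{Lemma.}
{\it Let $(\Omega_z)_{z\in F}$ be finitely many events, each of probability at most $p$. Suppose that each $z$ belongs to a set $V_z\subset F$ with at most $\Delta$ elements, such that $\Omega_z$ is independent of the algebra generated by the events $\Omega_{z'}$, $z'\notin V_z$. If $4p\Delta\leq1$, then with positive probability none of the $\Omega_z$ occurs.}

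\dem
For $G\subset F$, let $H_G$ be the event that no $\Omega_z$ with $z\in G$ occurs. We show by induction on the cardinality of $G$ that
\begin{equation}\label{induc}
\Prob(\Omega_z\cap H_G)\leq2p\,\Prob(H_G)\qquad\mbox{for all } z\in F.
\end{equation}
Put $G'=G\setminus V_z$. By independence,
$$
\Prob(\Omega_z\cap H_G)\leq\Prob(\Omega_z\cap H_{G'})\leq p\,\Prob(H_{G'}).
$$
If $G'=G$, which includes the case $G=\emptyset$, this proves (\ref{induc}). Otherwise the induction hypothesis applies to $G'$ and gives
$$
\Prob(H_G)\geq\Prob(H_{G'})-\sum_{z'\in G\cap V_z}\Prob(\Omega_{z'}\cap H_{G'})
\geq(1-2p\Delta)\,\Prob(H_{G'})\geq\tfrac12\,\Prob(H_{G'}),
$$
and (\ref{induc}) follows again. Since $2p\leq\frac12$, adding a point to $G$ divides $\Prob(H_G)$ by at most $2$. Hence $\Prob(H_F)>0$.
\cqfd

\subsection{End of the proof of the theorem}

Let $k\geq1$ and $\|s\|_{C^2}\leq K$. Draw the coefficients $a_z$, $z\in F$, independently, each uniformly from the ball of radius $\theta$ in $A_z$. Put $t=t_F$. By Proposition (\ref{sums}), every outcome satisfies $N_x(t)\leq\varepsilon$ on $X$. Thus $t$ is always $(\varepsilon,m_{max})$-controlled and $(\varepsilon,m_{max})$-approximately holomorphic.

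Let $0<\eta\leq\min\{\rho,\varepsilon\}$. For $z\in F$, put
$$
D=\rho+\log\frac\varepsilon\eta,\qquad F_z=F\cap B(z,D),
$$
and let $\Omega_z$ be the event
$$
\min_{y\in Y\cap B(z,\rho)}\MT_Y(s+t_{F_z},y)\leq2\eta.
$$

Fix all the coefficients other than $a_z$. Then $s+t_{F_z}=v+\sigma_z(a_z)$, where $v=s+t_{F_z\setminus\{z\}}$ is a fixed section with $\|v\|_{C^2}\leq K+\varepsilon$ by Proposition (\ref{sums}). Proposition (\ref{local}) and Fubini's theorem give
$$
\Prob(\Omega_z)\leq p=C\eta.
$$

The event $\Omega_z$ involves only the coefficients indexed by $F_z$. If $z'$ lies outside $V_z=F\cap B(z,2D)$, then $F_{z'}$ is disjoint from $F_z$. So $\Omega_z$ is independent of the algebra generated by the $\Omega_{z'}$, $z'\notin V_z$. By Lemma (\ref{net}), the cardinality of $V_z$ is at most
$$
\Delta=C\Big(1+\log\frac\varepsilon\eta\Big)^d.
$$

Since $\eta\,(1+\log\frac\varepsilon\eta)^d$ tends to $0$ with $\eta$, we can fix $\eta>0$ such that $4p\Delta\leq1$. This choice involves only constants, so it depends neither on $k$ nor on $s$. By Lemma (\ref{lll}), there is an outcome for which no $\Omega_z$ occurs. Take the corresponding section $t$.

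Let $y\in Y$, and choose $z\in F$ with $\dist(y,z)\leq\rho$. The points of $F\setminus F_z$ are at distance at least $D-\rho$ from $y$. Inequality (\ref{open}) and Proposition (\ref{sums}) now give
$$
\MT_Y(s+t,y)\;\geq\;\MT_Y(s+t_{F_z},y)-N_y(t_{F\setminus F_z})
\;>\;2\eta-\varepsilon\,e^{-(D-\rho)}\;=\;\eta.
$$
This completes the proof of the theorem.
\cqfd

\head{Remark.}
The proof also covers $E=L^k\otimes V$, where $V$ is a fixed Hermitian bundle of rank $r$ with a unitary connection. In (\ref{peak}), trivialize $V$ along the rays as well. This adds to the connection form a term $k^{-1/2}M$ that vanishes at the origin, and nothing else changes.

\begin{thebibliography}{IbMaPr00}
\footnotesize

\bibitem[Au97]{Au97} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. 7 (1997), 971--995.

\bibitem[Au02]{Au02} D. Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. 1 (2002), 647--658; arXiv:math/0204286.

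\bibitem[Do96]{Do96} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[Do99]{Do99} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999), 205--236.

\bibitem[ErLo75]{ErLo75} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and finite sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 609--627.

\bibitem[FrLo24]{FrLo24} M. Fraczyk and B. Lowe, \emph{Minimal submanifolds and waists of locally symmetric spaces}, arXiv:2412.01510.

\bibitem[HeXi26]{HeXi26} H. Hedenmalm and S.-Y. Xie, \emph{Uniform Green packing and quantitative transversality on compact Riemann surfaces}, arXiv:2610.14990.

\bibitem[IbMaPr00]{IbMaPr00} A. Ibort, D. Mart\'{\i}nez-Torres and F. Presas, \emph{On the construction of contact submanifolds with prescribed topology}, J. Differential Geom. 56 (2000), 235--283.

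\bibitem[Mo13]{Mo13} J.-P. Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique : sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.

\bibitem[Po24]{Po24} E. Portnoy, \emph{Sparse maps}, arXiv:2407.05137.

\end{thebibliography}

\end{document}
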